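# Subdiffusive wandering and universal fluctuations of Dirac pulses induced by random temporal medium variations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Dirac pulse in a single realization of a spatially uniform medium whose mass varies randomly in time. After disorder averaging, such a pulse is known to diffuse around a center that comes to rest. We prove that in an individual realization the center keeps moving, unless a mirror symmetry fixes it exactly. It wanders over distances of order $T^{1/4}$, converges to a time-changed Brownian motion, and obeys a law of the iterated logarithm. The same laws hold in two dimensions. In one dimension, the root-mean-square current decays as $T^{-1/4}$, although the mean current decays exponentially. We also determine the fluctuations of the whole intensity profile on the diffusive scale: they converge to a Gaussian field whose covariance is given by two universal functions. All amplitudes are exact at arbitrary disorder strength, for both $\delta$-correlated and stepwise disorder.

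## Introduction

A sudden change in a uniform medium splits a wave into forward and backward parts with the same wave vector. When such changes occur at random, the energy of an electromagnetic wave grows exponentially [1,2]. Dirac waves behave differently because their norm is conserved.

Kim and Kim [3] studied the Dirac equation with a temporally random mass. They found that the reflectance becomes uniformly distributed and that the mean current decays exponentially. From simulations averaged over many realizations, they concluded that a pulse becomes Gaussian, with a diffusive width and a localized center.

The closest rigorous results concern quantum walks with temporally random coins. Ahlbrecht et al. [4] and Joye [5] showed that the averaged distribution tends to a mixture of Gaussians. Joye also treated the unaveraged distribution for permutation coins.

For potentials that are random in both space and time, $T^{1/4}$ wandering of a one-dimensional packet was found in Refs. [6,7]. Limit theorems on that scale are known for classical walks in space-time random environments [8,9]. Those results rely on independent noise at different positions. Here a single random function drives the entire pulse, and every wave number is conserved.

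In this work, we determine what happens in one realization. We show that the localization reported in Ref. [3] is a property of the ensemble mean, and we obtain the limit laws of the fluctuations around that mean. The proofs are given in the Supplementary Material.

## Models

We set $\hbar=v_F=1$ and consider

$$i\partial_t\Psi(k,t)=[k\sigma_1+M(t)\sigma_3]\Psi(k,t),\qquad \int\Psi^\dagger\Psi\,dk=1.\tag{1}$$

Angular brackets denote disorder averages. We use the two models of Ref. [3], the second in a more general form.

- **Model I.** The mass is $M_0+\delta M(t)$, where $\delta M$ is Gaussian white noise with $\langle\delta M(t)\delta M(t')\rangle=\gamma\delta(t-t')$ and $\gamma>0$. Equation (1) is read in the Stratonovich sense. In the notation of Ref. [3], $\gamma=gk$.
- **Model II.** The mass takes independent, identically distributed values on successive slabs, whose duration is our unit of time. We assume only that the support of its distribution has a finite accumulation point. This includes every distribution with a density.

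Let $F(x,T)$ be the intensity in position space, $X(T)=\int xF\,dx$ the center, and $J=dX/dT$ the total current. None of these is disorder averaged. We call a pulse *band-limited* if $\Psi(k,0)$ is smooth and has compact support not containing $k=0$.

For $k>0$, both $\Psi_+(k)=\Psi(k)$ and $\Psi_-(k)=\sigma_3\Psi(-k)$ solve Eq. (1). The pulse enters our results through the initial values

$$w=\Psi_+^\dagger\Psi_++\Psi_-^\dagger\Psi_-,\qquad \mathbf N=\Psi_+^\dagger\boldsymbol\sigma\Psi_+-\Psi_-^\dagger\boldsymbol\sigma\Psi_-.\tag{2}$$

If the spectrum lies in $k>0$, then $|\mathbf N|=w$.

## Method

### Displacement over one time slab

The propagator of Eq. (1) rotates the pseudospin by a matrix $R(k,t)\in SO(3)$, and

$$J(t)=\int_0^\infty\mathbf e_1\cdot R(k,t)\mathbf N(k)\,dk.$$

In both models, the propagators $u(k)$ of successive unit slabs are independent and identically distributed. Writing $R=R(k,1)$, we define

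$$\mathbf b=\int_0^1R(k,t)^{\mathsf T}\mathbf e_1\,dt,\qquad \mathbf c=(1-\langle R^{\mathsf T}\rangle)^{-1}\langle\mathbf b\rangle,\qquad \boldsymbol\xi=\mathbf b+R^{\mathsf T}\mathbf c-\mathbf c.\tag{3}$$

This is Gordin's martingale decomposition [10] of the displacement $\mathbf b$. The vector $\boldsymbol\xi$ has zero mean, and the diffusion coefficient is

$$D(k)=\tfrac12\langle|\boldsymbol\xi(k)|^2\rangle.\tag{4}$$

### Moments at neighboring wave numbers

Let $\epsilon=T^{-1/2}$, and write

$$\Psi(k+\theta\epsilon/2)\Psi(k-\theta\epsilon/2)^\dagger=\tfrac12(s+\mathbf v\cdot\boldsymbol\sigma).$$

Then $\int s\,dk=\int e^{-i\theta\epsilon x}F\,dx$. Let $s',\mathbf v'$ be the same quantities with parameter $\theta'$ at $k'=k+a\epsilon$. At time $Tt$, the limits $S$ of $\langle ss'\rangle$ and $V$ of $\langle\mathbf v\cdot\mathbf v'\rangle$ satisfy

$$\frac{d}{dt}\binom SV=-\mathcal A\binom SV,\qquad \mathcal A=D\begin{pmatrix}\theta^2+\theta'^2&\frac23\theta\theta'\\[2pt] 2\theta\theta'&\frac13(\theta^2+\theta'^2+8a^2)\end{pmatrix}.\tag{5}$$

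This equation determines the covariances. The main step toward the limit laws is to show that the conditional covariances accumulated along one realization converge to these same values.

## Results

In Model I, for all $k>0$ and all $M_0$,

$$D=\frac1{2\gamma}.\tag{6}$$

In Model II, $D(k)>0$. If the mass distribution is symmetric, then with $\omega=\sqrt{k^2+M^2}$,

$$2D(k)=\Big\langle\frac{k^2}{\omega^2}+\frac{M^2\sin^2\omega}{\omega^4}\Big\rangle+\frac{\big\langle k^2/\omega^2+M^2\sin(2\omega)/(2\omega^3)\big\rangle^2}{\langle M^2\sin^2\omega/\omega^2\rangle}.\tag{7}$$

We measure the deviation of one realization from the diffusive profile by

$$\Phi_T(\theta)=T^{1/4}\Big[\int e^{-i\theta x/\sqrt T}F(x,T)\,dx-\int_0^\infty w\,e^{-D\theta^2}dk\Big].\tag{8}$$

**Theorem 1 (intensity).** *For a band-limited pulse in either model, the finite-dimensional distributions and the first two moments of $\Phi_T$ converge to those of a centered Gaussian field $\Phi$. It satisfies $\Phi(-\theta)=\Phi(\theta)^*$ and*

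$$\langle\Phi(\theta)\Phi(\theta')\rangle=\int_0^\infty\frac{w^2G_0(y,y')+|\mathbf N|^2G_1(y,y')}{\sqrt D}\,dk,\tag{9}$$

*where $y=\theta\sqrt D$, $y'=\theta'\sqrt D$, and*

$$\begin{aligned}G_0&=e^{-y^2-y'^2}\int_{-\infty}^\infty\Big[e^{-d}\Big(\cosh r+\frac dr\sinh r\Big)-1\Big]dz,\\ G_1&=-\frac23yy'e^{-y^2-y'^2}\int_{-\infty}^\infty e^{-d}\,\frac{\sinh r}{r}\,dz,\\ d&=\tfrac13(4z^2-y^2-y'^2),\qquad r=\sqrt{d^2+\tfrac43y^2y'^2}.\end{aligned}\tag{10}$$

A single pulse therefore approaches a nonrandom profile at the exact rate $T^{-1/4}$. The functions $G_0$ and $G_1$ depend on neither the disorder nor the pulse.

The limiting profile is Gaussian in Model I. By contrast, the function in Eq. (7) is analytic and diverges as $k\to\infty$, so it is constant on no interval. The profile then has kurtosis $3\int wD^2/(\int wD)^2>3$. For symmetric stepwise disorder, the Gaussian shape proposed in Ref. [3] is thus an approximation, accurate for narrow spectra.

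**Theorem 2 (center and current).** *For a band-limited pulse in either model,*

$$\lim_{T\to\infty}\frac{\langle[X(T)-X(0)]^2\rangle}{\sqrt T}=A\equiv\int_0^\infty|\mathbf N|^2\sqrt{\frac{2\pi D}{3}}\,dk.\tag{11}$$

*With $B$ a standard Brownian motion, we have weak convergence of continuous paths on bounded intervals of $t$:*

$$T^{-1/4}[X(Tt)-X(0)]\Longrightarrow\sqrt A\,B(\sqrt t).\tag{12}$$

*With probability one, for either sign,*

$$\limsup_{T\to\infty}\frac{\pm X(T)}{T^{1/4}\sqrt{2\ln\ln T}}=\sqrt A.\tag{13}$$

*The mean current decays exponentially, whereas*

$$\lim_{T\to\infty}\sqrt T\,\langle J(T)^2\rangle=\int_0^\infty|\mathbf N|^2\sqrt{\frac{\pi}{24D}}\,dk.\tag{14}$$

*In Model I, Eqs. (11), (12), and (14) hold for every pulse in the Schwartz class.*

The amplitude $A$ vanishes only if $\Psi_-$ equals $\Psi_+$ up to a phase at each $k$. In that case $J\equiv0$. For every other band-limited pulse, the center almost surely crosses every point at arbitrarily late times.

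As an example, take the Gaussian amplitude $e^{-(k-k_c)^2/2\sigma_k^2}$ of Ref. [3], with spinor proportional to $(1,1)^{\mathsf T}$. In Model I, Eq. (11) gives

$$\langle[X(T)-X(0)]^2\rangle\sim\frac{1+e^{-2k_c^2/\sigma_k^2}}{\sigma_k}\sqrt{\frac{T}{6\gamma}}.\tag{15}$$

The exponent is unchanged in two dimensions. Consider the Hamiltonian $k_x\sigma_1+k_y\sigma_2+M\sigma_3$, and write $\mathbf k=k(\cos\varphi,\sin\varphi)$. For a band-limited pulse and any unit vector $\mathbf e$ in the plane, Eqs. (11)–(13) hold for $\mathbf e\cdot\mathbf X$ with

$$\mathbf N(k)=\int_0^{2\pi}(\mathbf e\cdot\mathbf k)\,\tilde\Psi^\dagger\boldsymbol\sigma\tilde\Psi\,d\varphi,\qquad\tilde\Psi=e^{i\varphi\sigma_3/2}\Psi(\mathbf k,0).\tag{16}$$

## Discussion

The exponent has a simple interpretation in terms of spectral decorrelation, which also underlies self-averaging in randomly layered media [11]. Modes separated by more than $T^{-1/2}$ evolve almost independently. A pulse contains about $\sqrt T$ independent groups, each displaced by about $\sqrt T$, so their mean displacement is of order $T^{1/4}$. In two dimensions the groups are rings of constant $|\mathbf k|$, and their number is again of order $\sqrt T$.

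The fluctuation field differs from that of the linearized noisy diffusion equation, which describes local space-time noise and has the same wandering exponent [12]. At equal $A$ and $D$, that equation gives

$$\langle|\Phi(\theta)|^2\rangle=A\theta^2\int_0^1e^{-2D\theta^2(1-t)}\frac{dt}{2\sqrt t},$$

which tends to $A/(4D)$ at large $\theta$. For a spectrum in $k>0$ in Model I, Eq. (9) instead yields

$$\lim_{\theta\to\infty}\langle|\Phi(\theta)|^2\rangle=\sqrt3\,\frac{A}{4D}.\tag{17}$$

These predictions could be tested in Dirac metamaterials by recording the intensity separately for each modulation sequence. They concern long times at a fixed pulse shape. Apart from the stated extension in Model I, the proofs do not cover spectra reaching $k=0$ or infinity. They also exclude mass distributions supported on isolated points.

## Supplementary Material

Wave numbers lie in a compact interval $K\subset(0,\infty)$ whose interior contains the supports of $\Psi_\pm$. A prime marks a quantity at $k'$, and $q=k'-k$. For matrices, $H:Z=\sum H_{ij}Z_{ij}$ and $|Z|$ is the Frobenius norm.

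The constants $C,\kappa>0$ and the bounds $O(\cdot)$ are deterministic and uniform in $k,k'\in K$ and $n\le T$. The symbol $O_2(\cdot)$ denotes a bound in the root-mean-square norm $\|\cdot\|_2$. The average conditioned on the first $n$ slabs is $\langle\cdot\rangle_n$.

Duhamel's formula gives $\|\partial_k^ju\|\le1$ in every realization. We may therefore differentiate under averages, and all Taylor remainders are uniform.

We use two standard results.

- **Martingale central limit theorem** [13,14]. Consider martingales starting at zero whose increments are bounded by constants tending to zero. If their summed conditional covariances converge in probability to a constant, their final values are asymptotically Gaussian with that covariance. If this holds at each rescaled time with a continuous deterministic limit, the paths converge to the corresponding Gaussian process with independent increments.
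- **Stout's theorem** [15]. A martingale $m_n$ with bounded increments and summed conditional variance $\Sigma_n\to\infty$ satisfies $\limsup m_n/\sqrt{2\Sigma_n\ln\ln\Sigma_n}=1$ almost surely.

### 1. Properties of the averaged rotations and derivation of Eqs. (6) and (7)

Define the contraction $\mathcal PZ=\langle RZR'^{\mathsf T}\rangle$. We first show the following.

1. The spectral radius of $\langle R\rangle$ is less than one.
2. The spectral radius of $\mathcal P$ is less than one if $k\ne k'$.
3. If $k=k'$, then $\mathcal PI=I$, and the spectral radius on the invariant subspace of traceless matrices is less than one.

*Model I.* Let $E_j\mathbf x=\mathbf e_j\times\mathbf x$. Then $\mathcal P=e^{\mathcal L}$, where

$$\mathcal L=2\mathcal B+2M_0\mathcal J+2\gamma\mathcal J^2,\qquad\mathcal JZ=E_3Z-ZE_3,\qquad\mathcal BZ=kE_1Z-k'ZE_1.$$

Both $\mathcal J$ and $\mathcal B$ are antisymmetric. An element of $\ker\mathcal J$ has entries $Z_{11}=Z_{22}=\alpha$, $Z_{12}=-Z_{21}=\beta$, $Z_{33}=\zeta$, and no others. For such $Z$, direct multiplication gives $\mathcal BZ\perp\ker\mathcal J$ and

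$$|\mathcal BZ|^2=|k'\alpha-k\zeta|^2+|k\alpha-k'\zeta|^2+(k^2+k'^2)|\beta|^2\ge\tfrac12q^2|Z|^2.\tag{S1}$$

An eigenvector of $\mathcal L$ with imaginary eigenvalue must satisfy $\mathcal JZ=0$, and then $\mathcal BZ=0$ by orthogonality. By Eq. (S1), this forces $k=k'$ and $Z\propto I$. The same argument proves statement 1, since $\ker E_3$ is spanned by $\mathbf e_3$ and $E_1\mathbf e_3=-\mathbf e_2$.

*Model II.* Suppose $\mathcal PZ=\lambda Z$ with $|\lambda|=1$ and $Z\ne0$. Strict convexity of the norm gives $RZR'^{\mathsf T}=\lambda Z$ for every mass in the support. By analyticity, this holds for all real $M$.

As $M\to\infty$, $u(k)-e^{-iM\sigma_3}\to0$. Taking $M\in2\pi\mathbb N$ shows that $\lambda=1$. The same limit shows that the closed group generated by the matrices $R$ contains all rotations about $\mathbf e_3$. It also contains a rotation that moves this axis, since $R_{33}=1-2(k/\omega)^2\sin^2\omega$. The group is therefore $SO(3)$, which acts irreducibly on $\mathbb C^3$.

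It follows from $RZ=ZR'$ that $Z$ is invertible. Taking traces gives $\cos2\omega=\cos2\omega'$ for all $M$, so $k=k'$. Schur's lemma now gives $Z\propto I$. Likewise, a unimodular eigenvalue of $\langle R\rangle$ would produce an invariant line, which is impossible.

*Diffusion coefficients.* In Model I, write $\delta M\,dt=\sqrt\gamma\,dB$. For any evolving pseudospin $\mathbf n(t)$, Itô's formula gives

$$n_1dt+d(\mathbf c\cdot\mathbf n)=-\gamma^{-1/2}n_2\,dB,\qquad\mathbf c=\frac{(1,0,M_0/k)}{2\gamma}.\tag{S2}$$

Thus $\boldsymbol\xi=-\gamma^{-1/2}\int_0^1R(k,t)^{\mathsf T}\mathbf e_2\,dB$, which proves Eq. (6).

In Model II, $R$ is the rotation by $2\omega$ about $(k,0,M)/\omega$. The component of $\boldsymbol\xi$ along this axis is $k/\omega$, so $D>0$. For symmetric disorder, conjugation by $\sigma_1$ shows that $\mathbf c=\mathbf e_1\langle b_1\rangle/(1-\langle R_{11}\rangle)$. Equation (7) follows from $2D=\langle|\mathbf b|^2\rangle+2\mathbf c\cdot\langle R\mathbf b\rangle$ and

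$$|\mathbf b|^2=\frac{k^2}{\omega^2}+\frac{M^2\sin^2\omega}{\omega^4},\qquad (R\mathbf b)_1=b_1=\frac{k^2}{\omega^2}+\frac{M^2\sin2\omega}{2\omega^3},\qquad 1-R_{11}=\frac{2M^2\sin^2\omega}{\omega^2}.$$

### 2. Decorrelation of different wave numbers

Choose $\Omega(k)\in SU(2)$ with $i\Omega^\dagger\partial_k\Omega=\mathbf c\cdot\boldsymbol\sigma$. In Secs. 2–5 we replace $\Psi$ by $\Omega\Psi$ and $u$ by $\Omega u\Omega^\dagger$, and rotate all vectors accordingly. Before this change, $iu^\dagger\partial_ku=\mathbf b\cdot\boldsymbol\sigma$. After it, Eq. (3) gives

$$iu^\dagger\partial_ku=\boldsymbol\xi\cdot\boldsymbol\sigma,\qquad\langle\boldsymbol\xi\rangle=\langle\partial_k\boldsymbol\xi\rangle=0.$$

Consequently,

$$u(k)^\dagger u(k+p)=\exp\big[-i(p\boldsymbol\xi+\tfrac12p^2\partial_k\boldsymbol\xi)\cdot\boldsymbol\sigma+O(|p|^3)\big].\tag{S3}$$

It follows that

$$\langle R^{\mathsf T}R'\rangle=I+2q^2\langle\boldsymbol\xi\boldsymbol\xi^{\mathsf T}-|\boldsymbol\xi|^2I\rangle+O(|q|^3).$$

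For small $q$, $\mathcal P$ has a simple leading eigenvalue $\lambda$, with an eigenvector $I+O(q)$ of trace 3. Taking the trace of the eigenvalue equation gives

$$\lambda=1-\tfrac83Dq^2+O(|q|^3).\tag{S4}$$

The associated projection is $Z\mapsto\frac13(\operatorname{tr}Z)I+O(|q||Z|)$. Section 1 and compactness now imply

$$\|\langle R\rangle^n\|\le Ce^{-\kappa n},\qquad\|\mathcal P^n\|\le Ce^{-\kappa q^2n}.\tag{S5}$$

Let $\mathcal P^*f=\langle R^{\mathsf T}fR'\rangle$. For bounded $f$ and $q\ne0$, the same spectral decomposition gives

$$(1-\mathcal P^*)^{-1}f=hq^{-2}I+O(|q|^{-1}),\qquad h=O(1).\tag{S6}$$

Consider matrices $W_n=\frac12(s_n+\mathbf v_n\cdot\boldsymbol\sigma)$ evolving by

$$W_{n+1}(k)=u(k+\theta\epsilon/2)\,W_n(k)\,u(k-\theta\epsilon/2)^\dagger.$$

In every recursion, $u$, $R$, and $\boldsymbol\xi$ refer to slab $n+1$. The initial value is deterministic, supported inside $K$, and equal to a fixed smooth function up to $O(\epsilon)$. By unitarity, $W_n=O(1)$. Equation (S3) gives

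$$\begin{aligned}s_{n+1}&=(1-\tfrac12\theta^2\epsilon^2|\boldsymbol\xi|^2)s_n-i\theta\epsilon\,\boldsymbol\xi\cdot\mathbf v_n+O(\epsilon^3),\\ \mathbf v_{n+1}&=R(\mathbf v_n-i\theta\epsilon s_n\boldsymbol\xi)+O(\epsilon^2).\end{aligned}\tag{S7}$$

Let $W'_n$ be a second such family, with parameter $\theta'$, and put $Z_n=\mathbf v_n(k)\mathbf v_n'(k')^{\mathsf T}$. Since

$$\langle s_{n+1}\mathbf v'_{n+1}\rangle=\langle R'\rangle\langle s_n\mathbf v'_n\rangle+O(\epsilon),$$

we have $\langle s_n\mathbf v'_n\rangle=O(e^{-\kappa n}+\epsilon)$. The same bound holds for $\langle s'_n\mathbf v_n\rangle$. Hence

$$\langle Z_{n+1}\rangle=\mathcal P\langle Z_n\rangle+O(\epsilon e^{-\kappa n}+\epsilon^2).$$

Iterating with Eq. (S5) and using $n\epsilon^2\le1$, we obtain $|\langle Z_n\rangle|\le C/(1+q^2n)$.

We apply this to $W'=W^\dagger$, which has parameter $-\theta$. Schur's test then gives, for any deterministic function $\phi$,

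$$\Big\|\int\phi\,\mathbf v_n\,dk\Big\|_2\le C(n+1)^{-1/4}\Big(\int|\phi|^2dk\Big)^{1/2}.\tag{S8}$$

### 3. Derivation of Eq. (5) and of a law of large numbers

**Lemma.** *Let $f(k,k',t)$ be a smooth deterministic matrix function. Then*

$$\epsilon\sum_{n<T}\iint f(k,k',n\epsilon^2):Z_n\,dk\,dk'=\frac13\int dk\int_0^1dt\,\operatorname{tr}f(k,k,t)\int_{-\infty}^\infty V\,da+O_2(T^{-1/44}).\tag{S9}$$

*Here $(S,V)$ solves Eq. (5), starting from $(s_0s_0',\mathbf v_0\cdot\mathbf v_0')$ evaluated at $k'=k$ and $\epsilon=0$.*

*Proof.* Put $L=\epsilon^{-1/11}$ and $\delta=L\epsilon$. We split the integral at $|q|=\delta$.

**Distant wave numbers.** For $|q|>\delta$, let $f_n=f(k,k',n\epsilon^2)$ and $\Gamma_n=(1-\mathcal P^*)^{-1}f_n$. Then

$$f_n:Z_n=\Gamma_n:(Z_n-Z_{n+1})+\Gamma_n:(Z_{n+1}-\langle Z_{n+1}\rangle_n)+\Gamma_n:(\langle Z_{n+1}\rangle_n-\mathcal PZ_n).\tag{S10}$$

We have $\Gamma_n=O(q^{-2})$ and $\Gamma_{n+1}-\Gamma_n=O(\epsilon^2q^{-2})$. Summation by parts shows that the first term, summed and integrated, is $O(1/\delta)$.

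Since $R^{\mathsf T}R'=I+O(q)$, Eq. (S6) gives $R^{\mathsf T}\Gamma_nR'=h_nq^{-2}I+\tilde\Gamma_n$ with $\tilde\Gamma_n=O(1/|q|)$. By Eq. (S7),

$$\Gamma_n:Z_{n+1}=\Big(\frac{h_n}{q^2}I+\tilde\Gamma_n\Big):\Big[Z_n-i\epsilon\big(\theta s_n\boldsymbol\xi\,\mathbf v_n'^{\mathsf T}+\theta's_n'\mathbf v_n\boldsymbol\xi'^{\mathsf T}\big)\Big]+O(\epsilon^2q^{-2}).\tag{S11}$$

Consider any term here that contains $\mathbf v_n$ or $\mathbf v_n'$ and has a coefficient of size $O(1/|q|)$. We condition on slab $n+1$, apply Eq. (S8) in the variable of that vector, and use Minkowski's inequality in the other variable. The integral over $|q|>\delta$ is then $O_2(\beta_n)$, where

$$\beta_n=\delta^{-1/2}(n+1)^{-1/4}.$$

The second term of Eq. (S10) is a martingale difference. The part $h_nq^{-2}\operatorname{tr}Z_n$ cancels from it, and $\epsilon q^{-2}\le1/|q|$. Its integral is therefore $O_2(\beta_n+\epsilon^2/\delta)$.

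The third term of Eq. (S10) is the conditional mean of the terms of order $\epsilon$ and $\epsilon^2$ in Eq. (S11). Those proportional to $\epsilon h_n$ vanish because $\langle\boldsymbol\xi\rangle=0$. Its integral is therefore $O_2(\epsilon\beta_n+\epsilon^2/\delta)$.

By orthogonality of martingale differences, the distant region contributes at most

$$C\epsilon\Big[\delta^{-1}+\Big(\sum_n\beta_n^2\Big)^{1/2}+\epsilon\sum_n\beta_n\Big]\le CL^{-1/2}\tag{S12}$$

to the left side of Eq. (S9), in the norm $\|\cdot\|_2$.

**Nearby wave numbers.** Fix $k$ and $k'=k+a\epsilon$ with $|a|\le L$. The traceless part of $Z_n$ satisfies $Z^\circ_{n+1}=RZ^\circ_nR^{\mathsf T}+O(L\epsilon)$.

Let $H_n$ be deterministic matrices of bounded size and bounded total variation. We apply the decomposition (S10) on traceless matrices, with $\mathcal P$ evaluated at $k'=k$, where $1-\mathcal P$ has a bounded inverse. The three sums are $O(1)$, $O_2(\sqrt T)$, and $O(TL\epsilon)$. Thus

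$$\epsilon^2\sum_{n<m}H_n:Z_n^\circ=O_2(L\epsilon),\qquad m\le T.\tag{S13}$$

The pair $Y_n=(s_ns_n',\mathbf v_n\cdot\mathbf v_n')^{\mathsf T}$ is invariant under a common rotation. We may therefore compute its increment using the matrices in Eq. (S3). The terms involving $\partial_k\boldsymbol\xi$ have zero conditional mean at second order. The remaining evolution is the flow, for a time $\epsilon$, of

$$\dot s=-i\theta\,\boldsymbol\xi\cdot\mathbf v,\qquad\dot{\mathbf v}=-i\theta s\boldsymbol\xi,\qquad\dot s'=-i\theta'\boldsymbol\xi\cdot\mathbf v',\qquad\dot{\mathbf v}'=-i\theta's'\boldsymbol\xi+2a\,\boldsymbol\xi\times\mathbf v'.$$

The first-order increment is $\epsilon\,\mathcal Y_n\boldsymbol\xi$. The rows of $\mathcal Y_n$ are combinations, with deterministic coefficients of size $O(L)$, of the vectors

$$s_n\mathbf v_n',\qquad s_n'\mathbf v_n,\qquad\mathbf v_n\times\mathbf v_n'.\tag{S14}$$

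With $\chi=(\boldsymbol\xi\cdot\mathbf v)(\boldsymbol\xi\cdot\mathbf v')$, the coefficient of $\epsilon^2$ is

$$\begin{pmatrix}-\frac12(\theta^2+\theta'^2)|\boldsymbol\xi|^2ss'-\theta\theta'\chi\\[2pt] -\theta\theta'|\boldsymbol\xi|^2ss'-\frac12(\theta^2+\theta'^2)\chi+2a^2\big(\chi-|\boldsymbol\xi|^2\,\mathbf v\cdot\mathbf v'\big)\end{pmatrix}.$$

Since $\langle\chi\rangle_n=\frac23D\,\mathbf v_n\cdot\mathbf v_n'+\langle\boldsymbol\xi\boldsymbol\xi^{\mathsf T}\rangle:Z_n^\circ$, we obtain

$$Y_{n+1}=(1-\epsilon^2\mathcal A)Y_n+\epsilon\,\mathcal Y_n\boldsymbol\xi_{n+1}+\epsilon^2\ell(Z_n^\circ)+\epsilon^2\mu_{n+1}+O(L^3\epsilon^3).$$

Here $\ell$ is a deterministic linear map and $\mu_{n+1}$ is a martingale difference. Both have size $O(L^2)$.

Dividing the second coordinate by $\sqrt3$ makes $\mathcal A$ symmetric and nonnegative. For large $T$, the powers of $1-\epsilon^2\mathcal A$ therefore have bounded size and total variation. Iteration and Eq. (S13) give

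$$Y_n=\binom SV(n\epsilon^2)+\epsilon\sum_{j<n}(1-\epsilon^2\mathcal A)^{n-1-j}\mathcal Y_j\boldsymbol\xi_{j+1}+O_2(L^3\epsilon).$$

Averaging proves Eq. (5). Using Eq. (S13) once more, we find

$$\epsilon^2\sum_{n<T}f_n:Z_n=\frac13\int_0^1\operatorname{tr}f(k,k,t)\,V\,dt+\epsilon\sum_{j<T}\mathbf p_j\cdot\boldsymbol\xi_{j+1}+O_2(L^3\epsilon).\tag{S15}$$

Each $\mathbf p_j$ is again a combination of the vectors (S14), with deterministic coefficients of size $O(L)$. The nearby contribution to Eq. (S9) is the integral of Eq. (S15) over $k$ and $|a|\le L$.

**The remaining martingale.** Each vector $\mathbf y_j$ in Eq. (S14) obeys $\mathbf y_{j+1}=R\mathbf y_j+O(L\epsilon)$. Take another such vector $\tilde{\mathbf y}_j$ at $(\tilde k,\tilde a)$, and put $\Delta=k-\tilde k$. Equation (S5) yields

$$|\langle\mathbf y_j\tilde{\mathbf y}_j^\dagger\rangle|\le C\min\{1,\ e^{-\kappa\Delta^2j}+L\epsilon/\Delta^2\}.$$

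The covariance of the martingales in Eq. (S15) at these two points is therefore at most $CL^2\min\{1,L\epsilon/\Delta^2\}$ in modulus. Integration over $k,\tilde k,a,\tilde a$ gives $CL^4(L\epsilon)^{1/2}$. Hence the integrated martingale is $O_2(L^{9/4}\epsilon^{1/4})$.

Finally, $S$ is bounded, so the second row of Eq. (5) gives $|V|\le C/(1+a^2t)$. Extending the $a$ integral to the whole line costs $O(L^{-1/2})$. Together with Eq. (S12), the total error is

$$O_2\big(L^{-1/2}+L^{9/4}\epsilon^{1/4}+L^4\epsilon\big)=O_2(\epsilon^{1/22}).\qquad\square$$

### 4. Proof of Theorem 1 and derivation of Eq. (17)

First suppose that $\Psi_-=0$. The change of basis in Sec. 2 alters $\int s\,dk$ by $O(\epsilon)$, as does rounding the time to an integer.

In the first line of Eq. (S7), $|\boldsymbol\xi|^2-2D$ has zero mean, so its accumulated contribution is $O_2(\epsilon^2\sqrt T)$. Iterating gives

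$$\Phi_T(\theta)=-i\theta\sqrt\epsilon\sum_{n<T}\int e^{-D\theta^2(1-n\epsilon^2)}\,\boldsymbol\xi_{n+1}\cdot\mathbf v_n\,dk+O_2(\sqrt\epsilon).$$

The sum is a martingale with increments $O(\sqrt\epsilon)$. The summed conditional covariance of two such martingales is the left side of Eq. (S9), with

$$f=-\theta\theta'e^{-(D\theta^2+D'\theta'^2)(1-t)}\langle\boldsymbol\xi\boldsymbol\xi'^{\mathsf T}\rangle.$$

By the lemma and the first row of Eq. (5), it converges in mean square to

$$\int dk\int_{-\infty}^\infty\big[S(1)-e^{-D(\theta^2+\theta'^2)}S(0)\big]\,da.\tag{S16}$$

Complex conjugation replaces $\theta$ by $-\theta$, so this determines all covariances of real and imaginary parts. The martingale central limit theorem gives joint Gaussian convergence. Averaging the conditional covariances gives convergence of the second moments.

To evaluate Eq. (S16), put $z=a\sqrt D$. Then

$$\mathcal A=(y^2+y'^2+d)I+\begin{pmatrix}-d&\frac23yy'\\2yy'&d\end{pmatrix},$$

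and the last matrix has square $r^2I$. Exponentiating turns Eq. (S16) into

$$\int[S(0)G_0+V(0)G_1]\,D^{-1/2}\,dk.$$

For a general band-limited pulse and large $T$, $\Phi_T(\theta)$ is the field of $\Psi_+$ at $\theta$ plus the field of $\Psi_-$ at $-\theta$. The lemma also covers their cross-covariance. Since $G_0$ is even and $G_1$ is odd in each argument, the four terms add up to Eq. (9). $\square$

For Eq. (17), set $y'=-y$ and let $y\to\infty$. The integrand of $G_0+G_1$, including the prefactor, tends to $\frac12e^{-2z^2}$. The smaller eigenvalue of $\mathcal A$ is at least $\det\mathcal A/\operatorname{tr}\mathcal A\ge\min(z^2,y^2)$. The integrand is thus $O(e^{-z^2}+e^{-y^2})$ for $|z|\le2y^2$. Beyond that range it is $O(e^{-2y^2}y^4/z^2)$, because $r-d=O(y^4/z^2)$. Hence $G_0+G_1\to\sqrt{\pi/8}$, and comparison with Eq. (11) gives Eq. (17).

### 5. Proof of Theorem 2 for band-limited pulses

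Take $\theta=\theta'=0$ and $\mathbf v_0=\mathbf v_0'=\mathbf N$, expressed in the basis of Sec. 2. The terms involving $\mathbf c$ in Eq. (3) telescope, so

$$X(T)-X(0)=\sum_{n<T}\int\boldsymbol\xi_{n+1}\cdot\mathbf v_n\,dk+O(1).$$

This martingale has bounded increments. Let $\Sigma_T$ be its summed conditional variance. Here $V=|\mathbf N|^2e^{-8Da^2t/3}$, and the lemma gives

$$\frac{\Sigma_T}{\sqrt T}=\int\frac{2D}{3}|\mathbf N|^2\int_0^1\sqrt{\frac{3\pi}{8Dt}}\,dt\,dk+O_2(T^{-1/44})=A+O_2(T^{-1/44}).$$

Averaging proves Eq. (11). Since $\Sigma_{Tt}/\sqrt T\to A\sqrt t$ in probability, the martingale central limit theorem proves Eq. (12).

Along $T_j=j^{44}$, the mean squared errors are summable. The Borel–Cantelli lemma and the monotonicity of $\Sigma_T$ give $\Sigma_T/\sqrt T\to A$ almost surely. For $A>0$, Stout's theorem proves Eq. (13). For $A=0$, we have $\mathbf N=0$ and the statement is immediate.

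The first bound in Eq. (S5) shows that $\langle J\rangle$ decays exponentially. With $n=\lfloor T\rfloor$, we can write $J(T)=\int\mathbf e(k)\cdot\mathbf v_n\,dk$. The unit vector $\mathbf e(k)$ depends only on the last incomplete slab and is uniformly Lipschitz in $k$. Therefore

$$\langle J(T)^2\rangle=\iint\langle\mathbf e\,\mathbf e'^{\mathsf T}\rangle:\mathcal P^nZ_0\,dk\,dk'.$$

Put $q=a/\sqrt n$. By Eq. (S4), the integrand tends to $\frac13|\mathbf N|^2e^{-8Da^2/3}$. By Eq. (S5), it is bounded by $Ce^{-\kappa a^2}$. Dominated convergence gives Eq. (14). $\square$

### 6. Extension to two dimensions and to pulses of unrestricted bandwidth

We return to the original basis. In two dimensions, $e^{i\varphi\sigma_3/2}\Psi$ solves Eq. (1) with $k=|\mathbf k|$. If $\mathbf n$ is its pseudospin, the radial and azimuthal currents are $n_1$ and $n_2$. Since $\dot n_3=2kn_2$, the azimuthal current produces a bounded displacement.

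The radial current contributes $\int\mathbf e_1\cdot R(k,t)\mathbf N\,dk$ to $\mathbf e\cdot\dot{\mathbf X}$, with $\mathbf N$ given by Eq. (16). Section 5 applies to any smooth vector function $\mathbf N$ supported inside $K$, so it proves Eqs. (11)–(13) in this case too.

For Schwartz pulses in Model I, we need an estimate uniform in all $k,k'>0$. We use a modified norm of the kind employed in hypocoercivity [16]. Let $\dot Z=\mathcal LZ$ with $Z$ real, and decompose $Z=Z_\parallel+Z_\perp$ along $\ker\mathcal J$ and its orthogonal complement. With $\Lambda=2+k+k'$, Sec. 1 gives

$$\frac{d}{dt}|Z|^2\le-4\gamma|Z_\perp|^2,\qquad\dot Z_\parallel=O(\Lambda|Z_\perp|),\qquad\dot Z_\perp=2\mathcal BZ_\parallel+O(\Lambda|Z_\perp|).$$

It follows that

$$\frac d{dt}(Z_\perp:\mathcal BZ_\parallel)\ge|\mathcal BZ_\parallel|^2-C\Lambda^2|Z_\perp|^2.$$

For a small constant $\eta>0$, the quantity $|Z|^2-\eta\Lambda^{-2}Z_\perp:\mathcal BZ_\parallel$ lies between $\frac12|Z|^2$ and $\frac32|Z|^2$. By Eq. (S1), its derivative is at most a negative constant times $q^2\Lambda^{-2}|Z|^2$. Hence

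$$\|e^{t\mathcal L}\|\le2e^{-\kappa tq^2/\Lambda^2}.\tag{S17}$$

In the variable $\nu=\ln(1+k)$, we have $|q|/\Lambda=\tanh(|\nu-\nu'|/2)$. We apply Schur's test for $|\nu-\nu'|\le1$ and the Cauchy–Schwarz inequality elsewhere. This gives

$$\Big\langle\Big|\int_0^\infty R(k,t)\mathbf N\,dk\Big|^2\Big\rangle\le Ct^{-1/2}\|\mathbf N\|_*^2,\qquad\|\mathbf N\|_*^2=\int_0^\infty(1+k)^2|\mathbf N|^2dk.\tag{S18}$$

By Eq. (S2), $X(T)-X(0)$ is a stochastic integral, linear in $\mathbf N$, plus a boundary term. The boundary term is $O(\ln T)$, because $|n_3(T)-n_3(0)|\le2|\mathbf N|\min(1,kT)$.

By Eq. (S18) and Doob's inequality, the supremum of the stochastic integral up to time $T$ is $O_2(T^{1/4}\|\mathbf N\|_*)$. Equation (S18) also gives $J(T)=O_2(T^{-1/4}\|\mathbf N\|_*)$.

Smooth functions compactly supported in $(0,\infty)$ are dense for $\|\cdot\|_*$, and both limiting amplitudes are continuous in this norm. Equations (11), (12), and (14) therefore extend to all Schwartz pulses. $\square$
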